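\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[Products of two complex inhomogeneous linear forms]{Products of two complex inhomogeneous linear forms:\\ the sharp constant for every imaginary quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

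\begin{abstract}
Let $\OO$ be the imaginary quadratic order of discriminant $-d$, and put $M_d=(d+4)/16$ for even $d$ and $M_d=(d+1)^2/(16d)$ for odd $d$. We prove that the product of two inhomogeneous complex linear forms of determinant $\Delta$ always takes a value of modulus at most $M_d|\Delta|$ on $\OO^2$, and we find all cases of equality. This determines, over every imaginary quadratic field, the best constant in the analogue of Minkowski's inhomogeneous theorem, a problem that goes back to Hlawka, Mahler and Perron. The same number $M_d$ is the best constant for inhomogeneous approximation to a complex irrational. The proof bounds the covering radius of a binary Hermitian lattice in two ways. Symplectic self-duality splits the lattice into two real planes of controlled shape. Where this estimate is too weak, we round the two complex coordinates jointly.
\end{abstract}

\maketitle

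\section{Introduction}\label{sec:intro}

Let $\OO\subset\CC$ be the quadratic order of discriminant $-d<0$, let $K$ be its field of fractions, and let $\xi,\eta$ be complex linear forms in two variables with determinant $\Delta\ne0$. Given $\xi_0,\eta_0\in\CC$, one looks for $u=(X,Y)\in\OO^2$ with
\[
|\xi(u)-\xi_0|\,|\eta(u)-\eta_0|\le\gamma|\Delta| .
\]
Denote by $\gamma_d$ the greatest lower bound of those $\gamma$ for which a solution exists whatever the forms and the shifts. For real forms and rational integers, a theorem of Minkowski~\cite{Minkowski} gives the value $\frac14$, and the worst case is the product $(X-\frac12)(Y-\frac12)$. Its complex counterpart is $(X-c_1)(Y-c_2)$, where $c_1,c_2$ are \emph{deep holes} of $\OO$, that is, points of $\CC$ at the greatest possible distance from $\OO$. The square of this distance is
\[
M=M_d=\begin{cases}\dfrac{d+4}{16},& d\equiv0\pmod4,\\[8pt] \dfrac{(d+1)^2}{16d},& d\equiv3\pmod4,\end{cases}
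\]
so $\gamma_d\ge M_d$. When $\OO$ is maximal, $M_d$ is the Euclidean minimum of $K$.

Hlawka~\cite{Hlawka} proved in 1937 that $\gamma_4=\frac12$; see also~\cite{Niven}. Mahler~\cite{Mahler} treated $d=3,4,8$, and in each case $\gamma_d=M_d$. Perron~\cite{Perron} returned to these fields and raised the question for general $d$, which was taken up again by Schmetterer~\cite{Schmetterer}. To our knowledge, the value of $\gamma_d$ has so far been known for only a few small discriminants. (We have not had access to~\cite{Perron,Schmetterer}, and claim no novelty for the individual fields settled there.) The inequalities of Davenport and Swinnerton-Dyer~\cite{DSD} and of Bayer-Fluckiger, Borello and Jossen~\cite{BBJ} apply to more general lattices in $\CC^2$, but they involve the homogeneous minimum and do not determine $\gamma_d$. We show that $\gamma_d=M_d$ for every $d$, with no hypothesis on the class number or the conductor.

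\begin{theorem}\label{thm:main}
Let $\xi,\eta$ be complex linear forms in two variables with determinant $\Delta\ne0$. For all $\xi_0,\eta_0\in\CC$ there exists $u\in\OO^2$ with
\[
|\xi(u)-\xi_0|\,|\eta(u)-\eta_0|\le M_d|\Delta| .
\]
The sign of equality is needed if and only if a substitution in $\mathrm{GL}_2(\OO)$ turns the two factors into multiples of $X-c_1$ and $Y-c_2$, where $c_1,c_2$ are deep holes of $\OO$. Hence $\gamma_d=M_d$.
\end{theorem}

The extremal products split over $K$, but the constant does not drop when such products are excluded. This gives the complex form of the approximation theorem of Tchebychef and Minkowski.

\begin{theorem}\label{thm:approx}
Let $\theta\in\CC\setminus K$ and $\alpha\in\CC\setminus(\OO\theta+\OO)$. There are infinitely many pairs $p,q\in\OO$ with $q\ne0$ and
\[
|q\theta-p-\alpha|\le\frac{M_d}{|q|}.
\]
For each $d$, the statement becomes false if $M_d$ is decreased.
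\end{theorem}

\subsection*{The difficulty}
Suppose $|\Delta|=1$. For $t>0$ the Hermitian form $H_t=t|\xi|^2+t^{-1}|\eta|^2$ has determinant $1$ and satisfies $H_t\ge2|\xi\eta|$. It is therefore enough to find one $t$ for which the squared covering radius of $H_t$ is at most $2M$. If $H_t$ takes the value $a$ at a basis vector of $\OO^2$, then completing the square gives the bound $M(a+a^{-1})$, which suffices only when $a=1$. This value need not occur: if $\xi\eta=(X^2+XY+Y^2)/\sqrt3$ and $K\ne\Q(\sqrt{-3})$, then $a\ge2/\sqrt3$ for every $t$ and every basis. Moreover, outside the five Euclidean orders, the short vectors of $H_t$ need not form a basis.

\subsection*{The new ingredients}
The passage to $H_t$, with $t$ chosen so that there are independent minimal vectors, is the method of Remak and Davenport~\cite{Remak,Davenport}; see also McMullen~\cite{McMullen}. What we add is the sharp covering bound for the resulting forms (Theorem~\ref{thm:cover}). It comes from two estimates.

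The first decomposes $\OO^2$ along a real plane instead of a complex line. The imaginary part of the determinant makes $\OO^2$, up to scale, a symplectic lattice in the sense of Buser and Sarnak~\cite{BS}. Consequently the plane spanned by two minimal vectors reappears as a quotient, and the kernel is a plane of the same area (Proposition~\ref{prop:plane}). This does not require the two vectors to form a basis.

For odd $d$ the first estimate fails near the extremal form. There we complete the complex square, but keep the dependence of the first square on the second variable. Two choices of that variable cannot both put the first one at a deep hole, unless the cross coefficient is a difference of deep holes (Lemma~\ref{lem:coupled}). A coupling lost in square completion is likewise restored at exceptional parameters, for real forms in five variables, by Kahlon~\cite{Kahlon}.

\subsection*{Outline of the proof}
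Lemma~\ref{lem:balanced} reduces both theorems to a bound for what we call balanced forms. The bound is proved uniformly for all discriminants except
\[
d=3,\ 4,\ 7,\ 11,
\]
and these four are then handled one pair at a time. Table~\ref{tab:cases} shows the division. No computer calculation is used; the few numerical comparisons are written out.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Discriminant $-d$ & Statement & Method\\
\midrule
$d\ge8$ even & Proposition~\ref{prop:even} & real planes\\
$d\ge15$ odd & Proposition~\ref{prop:odd} & real planes, coupled rounding\\
$d=3,4$ & Propositions~\ref{prop:3}, \ref{prop:4} & coupled rounding\\
$d=7,11$ & Proposition~\ref{prop:711} & two choices of plane, coupled rounding\\
\bottomrule
\end{tabular}
\caption{The cases of the covering bound.}\label{tab:cases}
\end{table}

\subsection*{Organisation}
Section~\ref{sec:tools} introduces balanced forms and proves the two estimates. Section~\ref{sec:reduction} deals with all but four discriminants, and Sections~\ref{sec:34} and~\ref{sec:711} with the rest. Section~\ref{sec:end} deduces the theorems and a bound for Euclidean minima of quartic fields. Section~\ref{sec:concl} lists some questions left open.

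\section{Balanced forms and tools}\label{sec:tools}

Throughout, $D=d/4$ and $\OO=\Z+\Z\tau$, where $\tau=i\sqrt D$ for even $d$ and $\tau=\frac12+i\sqrt D$ for odd $d$. Thus
\begin{equation}\label{eq:4M}
4M=D+1\quad(d\text{ even}),\qquad 4M=D+\frac12+\frac1{4d}\quad(d\text{ odd}).
\end{equation}
For a Euclidean lattice $\Lambda$, the \emph{minimum} is the least squared length of a nonzero vector, and $R(\Lambda)$ is the \emph{square} of the covering radius. For a positive definite binary Hermitian form $H$ we put
\[
R(H)=\max_{w\in\CC^2}\ \min_{u\in\OO^2}H(u-w).
\]
Minimal vectors of $H$ are taken in $\OO^2$, and equivalence means equivalence under $\mathrm{GL}_2(\OO)$.

\subsection{Planar lattices}
Let $w=\sum\lambda_ja_j$ be a convex combination of points $a_j$ on a circle with centre $c$ and radius $\varrho$. Then
\begin{equation}\label{eq:bary}
\sum_j\lambda_j|a_j-w|^2=\sum_{j<k}\lambda_j\lambda_k|a_j-a_k|^2=\varrho^2-|w-c|^2 .
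\end{equation}
If $v_1,v_2$ is a basis of a planar lattice $P$, the plane is tiled by the lattice translates of the triangle $0,v_1,v_2$ and of its negative. By~\eqref{eq:bary}, $R(P)$ is at most the squared circumradius of that triangle.

\begin{lemma}\label{lem:planar}
Let $P$ be a planar lattice.
\begin{enumerate}
\item If $P$ has the quadratic form $(X+xY)^2+AY^2$ on $\Z^2$, then
\[
R(P)\le\frac{(A+x^2)(A+(1-|x|)^2)}{4A}.
\]
\item If $P$ has area $s$ and minimum at least $s$, then $R(P)\le s/2$, with equality only for a square lattice.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound in (1) is the squared circumradius of the triangle $0$, $1$, $|x|+i\sqrt A$.

For (2), scale so that $s=1$. Choose generators with $v_1+v_2+v_3=0$ whose mutual scalar products $-p_1,-p_2,-p_3$ are non-positive; a reduced basis provides them. The squared lengths of the $v_j$ are the three sums $p_j+p_k$, and $p_1p_2+p_2p_3+p_3p_1=s^2=1$. The squared circumradius is
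\[
\tfrac14(p_1+p_2)(p_2+p_3)(p_3+p_1)=\tfrac14(p_1+p_2+p_3-p_1p_2p_3).
\]
Since $p_1(p_2+p_3)\le1$ and $p_2+p_3\ge1$, we have $p_1\le1$, and likewise $p_2,p_3\le1$. Expanding $\prod(1-p_j)\ge0$ gives $p_1+p_2+p_3+p_1p_2p_3\le2$. Hence $R(P)\le\frac12(1-p_1p_2p_3)$. If $R(P)=\frac12$, then one $p_j$ vanishes and the other two, having product $1$, both equal $1$.
\end{proof}

Write $\phi(W)=\min_{X\in\OO}|W-X|^2$. For even $d$, the translates by $\OO$ of the rectangle $0,1,1+\tau,\tau$ tile $\CC$; let $c$ be its centre. For odd $d$, the translates of $\pm T$ tile $\CC$, where $T$ is the acute triangle $0,1,\tau$; let
\[
c=\frac12+i\,\frac{d-1}{4\sqrt d}
\]
be its circumcentre. In both cases $\phi(c)=|c|^2=M$. Applying~\eqref{eq:bary} to a tile containing $W$, we can write every $W\in\CC$ as
\begin{equation}\label{eq:hole}
W=c'+e\qquad\text{with}\qquad c'\in\pm c+\OO,\qquad \phi(W)\le M-|e|^2 .
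\end{equation}
In particular the deep holes are the points of $\pm c+\OO$.

\subsection{Balanced forms}
Let $\VV=\{z\in\CC:|z|^2=\phi(z)<1\}$. For $z\in\VV$ put
\[
h=\sqrt{1-|z|^2},\qquad F_z(X,Y)=|X+zY|^2+h^2|Y|^2 .
\]
The form $h^{-1}F_z$ has determinant $1$, and $h^2\ge1-M$. The substitution $Y\mapsto-Y$ and complex conjugation show that $R(F_z)=R(F_{-z})=R(F_{\bar z})$. When bounding $R(F_z)$ we may therefore always assume
\[
z=x+iy,\qquad 0\le x\le\tfrac12,\qquad y\ge0 .
\]

\begin{definition}\label{def:balanced}
Let $H$ be a positive definite binary Hermitian form of determinant $1$. For $d\le11$, we call $H$ \emph{balanced} if it is equivalent to $h^{-1}F_z$ for some $z\in\VV$. For $d\ge12$, we call $H$ \emph{balanced} if it has two minimal vectors that are linearly independent over $\CC$.
\end{definition}

If $H$ has determinant $1$, then $(\OO^2,H)$ is a Euclidean lattice of rank four and covolume $D$. Hermite's constant in dimension four is $\sqrt2$ (Korkine and Zolotareff~\cite{KZ}), so the minimum $a$ of $H$ satisfies
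\begin{equation}\label{eq:hermite}
a\le\sqrt{2D}.
\end{equation}

\begin{lemma}\label{lem:balanced}
Let $|\Delta|=1$ and $H_t=t|\xi|^2+t^{-1}|\eta|^2$. Then $H_t$ is balanced for some $t>0$. If $\xi$ does not vanish on $\OO^2\setminus\{0\}$, then $H_t$ is balanced for arbitrarily large $t$.
\end{lemma}
\begin{proof}
Fix $t_0>0$ and a minimal vector $v$ of $H_{t_0}$. Replacing $(\xi,\eta,t)$ by $(\eta,\xi,t^{-1})$ if necessary, we may assume $\xi(v)\ne0$; under the last hypothesis of the lemma no replacement is needed. Then $H_t(v)\to\infty$ as $t\to\infty$. We find a balanced form with $t\ge t_0$.

\emph{Case $d\le11$.} Here $M<1$, so $\OO$ is Euclidean. The coordinates of $v$ are coprime by minimality, so $v$ is the first vector of a basis of $\OO^2$. In this basis
\[
H_t=h_t^{-1}\bigl(|X+z_tY|^2+h_t^2|Y|^2\bigr),\qquad h_t=1/H_t(v),
\]
with $z_t$ continuous in $t$. The function $\phi(z_t)+h_t^2$ is at least $1$ at $t_0$, by minimality, and is at most $M+h_t^2<1$ for large $t$. So it equals $1$ for some $t\ge t_0$. A substitution $X\mapsto X+kY$ with $k\in\OO$ then moves $z_t$ into $\VV$.

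\emph{Case $d\ge12$.} The set of $t\ge t_0$ for which $v$ is minimal is closed, and it is bounded by~\eqref{eq:hermite}. Let $t_1$ be its largest element. For $t>t_1$, a minimal vector $w$ of $H_t$ has $H_t(w)<H_t(v)$. It does not lie in $\CC v$, because on that line the ratio $H_t(w)/H_t(v)$ does not depend on $t$. For $t_1<t<t_1+1$ these vectors $w$ belong to a finite set. Letting $t$ decrease to $t_1$, we see that one of them is minimal for $H_{t_1}$.
\end{proof}

Sections~\ref{sec:reduction}--\ref{sec:711} prove the following statement.

\begin{theorem}[Covering bound]\label{thm:cover}
Every balanced form $H$ satisfies $R(H)\le2M$, with equality only if $H$ is equivalent to $F_0=|X|^2+|Y|^2$.
\end{theorem}

Clearly $R(F_0)=2M$.

\subsection{Real planes}
A $\Z$-sublattice of $\OO^2$ is \emph{primitive} if it is the intersection of $\OO^2$ with its real span.

\begin{proposition}\label{prop:plane}
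Give $\OO^2$ the metric of a positive definite Hermitian form $H$ of determinant $1$. Let $P\subset\OO^2$ be a primitive $\Z$-sublattice of rank two and area $s$, and put
\[
P'=\{u\in\OO^2:\det(v,u)\in\R\ \text{ for all }v\in P\}.
\]
Then $P'$ has rank two and area $s$, and
\[
R(H)\le R(P')+\frac D{s^2}\,R(P).
\]
\end{proposition}
\begin{proof}
Write $H(u)=|gu|^2$ with $g\in\mathrm{SL}_2(\CC)$, and identify $\OO^2$ with $\Lambda=g\OO^2$. This preserves determinants of pairs of vectors. The alternating form
\[
\omega(v,u)=D^{-1/2}\im\det(v,u)
\]
is integral on $\Lambda$. Let $e_1,e_2$ be the standard $\OO$-basis. Then $\omega$ vanishes on $\OO e_1$ and on $\OO e_2$, and it pairs $(e_1,\tau e_1)$ with $(e_2,\tau e_2)$ by a matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. So $\omega$ is unimodular. For the real scalar product on $\CC^2$ we have $\im\det(v,u)=\langle Jv,u\rangle$, where $J(v_1,v_2)=(-i\bar v_2,i\bar v_1)$ is a real isometry. Hence the dual lattice of $\Lambda$ is $D^{-1/2}J\Lambda$.

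The lattice $P_1=D^{-1/2}JP$ is primitive in this dual. So the orthogonal projection of $\Lambda$ onto the span of $P_1$ is the planar dual $P_1^*$, and the kernel of the projection is $P'$. The dual of a planar lattice is obtained by turning it through a right angle and dividing by its area. Since $P_1$ has area $s/D$, the lattice $P_1^*$ is isometric to $(\sqrt D/s)P$ and has area $D/s$. As $\Lambda$ has covolume $D$, the kernel $P'$ has area $s$.

To approximate a point of $\CC^2$, choose first the nearest point of the projected lattice and then the nearest point of the corresponding coset of $P'$. The two errors are orthogonal, so $R(\Lambda)\le R(P_1^*)+R(P')$.
\end{proof}

We write
\[
f(s)=s+\frac Ds .
\]
This function is convex for $s>0$, and $f(s)<1+D$ for $1<s<D$.

\begin{corollary}\label{cor:minimal}
Let $H$ have determinant $1$ and minimum $a$, and let $v,w$ be minimal vectors that are independent over $\CC$. If $s$ is the area of $\Z v+\Z w$, then
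\[
1\le|\det(v,w)|\le s\le a\le\sqrt{2D},\qquad 2R(H)\le f(s),
\]
and the last inequality is strict unless $s=a$.
\end{corollary}
\begin{proof}
Let $\beta$ be the Hermitian product of $v$ and $w$. Then $|\det(v,w)|^2=a^2-|\beta|^2$ and $s^2=a^2-(\re\beta)^2$, which with~\eqref{eq:hermite} gives the first chain. Two independent minimal vectors of a planar lattice form a basis of it, so $P=\Z v+\Z w$ is primitive. Both $P$ and $P'$ have area $s$ and minimum at least $a\ge s$. Now apply Lemma~\ref{lem:planar}(2) and Proposition~\ref{prop:plane}. Equality requires $P$ to be square, and then $s=a$.
\end{proof}

\begin{corollary}\label{cor:basis}
Let $F=|X+(x'+iy')Y|^2+h^2|Y|^2$, where $x',y'\in\R$ and $h>0$, and put $A=y'^2+h^2$. Then
\[
R(F)\le\frac{(A+x'^2)(A+(1-|x'|)^2)}{4A}\Bigl(1+\frac{Dh^2}A\Bigr).
\]
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:plane} to $h^{-1}F$ and $P=\Z^2$. Here $P'=P$ and $s^2=A/h^2$, and $F$ restricts to $(X+x'Y)^2+AY^2$ on $P$. Lemma~\ref{lem:planar}(1) finishes the proof.
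\end{proof}

For $F=F_z$ we have $A=1-x^2$. Hence the form $H=h^{-1}F_z$ satisfies
\begin{equation}\label{eq:first}
2R(H)\le\frac1{1+x}\Bigl(\frac1h+\frac{Dh}{1-x^2}\Bigr)=\frac{f(s)}{g(x)},\qquad s=\frac{\sqrt{1-x^2}}h\ge1,
\end{equation}
where $g(x)=(1+x)\sqrt{1-x^2}$. The function $g$ increases strictly on $[0,\frac12]$, and
\begin{equation}\label{eq:g}
g(0)=1,\qquad g(\tfrac18)=\tfrac9{64}\sqrt{63}>1.116,\qquad g(\tfrac14)=\tfrac5{16}\sqrt{15}>1.21 .
\end{equation}

\subsection{Coupled rounding}
In this subsection $d$ is odd. Let $\Omega=\OO\cup(2c+\OO)\cup(-2c+\OO)$ be the set of differences of deep holes. For $z\in\VV$ put
\[
\psi=\min_{\omega\in\Omega}|z-\omega|^2\quad\text{if }d>3,\qquad \psi=|z|^2\quad\text{if }d=3 .
\]

\begin{lemma}[Coupled rounding]\label{lem:coupled}
Let $z\in\VV$, and suppose that
\begin{equation}\label{eq:coupled}
\textup{(a)}\quad \sqrt{d+1}\,(1-h)<h,\qquad\qquad \textup{(b)}\quad \psi>\frac{2d+3}4(1-h)^2 .
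\end{equation}
Then $R(h^{-1}F_z)<2M$.
\end{lemma}
\begin{proof}
Let $(p,q)\in\CC^2$, and let $m$ be the least value of $F_z(X-p,Y-q)$ on $\OO^2$. We must show that $m<2Mh$. After translating by $\OO^2$ and possibly changing the sign of $(p,q)$, we may assume $q\in T$. Write $q=\sum\lambda_jY_j$ as a convex combination of $(Y_0,Y_1,Y_2)=(0,1,\tau)$, and put $W_j=p-z(Y_j-q)$. Decompose $W_j=c_j'+e_j$ as in~\eqref{eq:hole}. Taking $Y=Y_j$ and the best $X$, we get
\begin{equation}\label{eq:three}
m\le M-|e_j|^2+h^2|Y_j-q|^2\qquad(j=0,1,2).
\end{equation}
Since $W_0-W_1=z$, we have $|e_0-e_1|^2\ge\psi$ when $d>3$. When $d=3$, two of the three points $c'_j$ are congruent modulo $\OO$. The triangle $T$ is then equilateral and its edges are units of $\OO$, so we may renumber its vertices to make these two points $c'_0$ and $c'_1$. Again $|e_0-e_1|^2\ge\phi(z)=\psi$.

Put $\sigma=\lambda_0+\lambda_1$ and $N=|\tau|^2=|\tau-1|^2=(d+1)/4$, so that $M=N^2/d$. Let $\mu=\lambda_0\lambda_1/\sigma$, with $\mu=0$ if $\sigma=0$. Then $0\le\mu\le\sigma/4$. The Cauchy--Schwarz inequality and~\eqref{eq:bary} give
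\[
\lambda_0|e_0|^2+\lambda_1|e_1|^2\ge\mu\psi,\qquad \sum\lambda_j|Y_j-q|^2=\mu\sigma+N\sigma(1-\sigma).
\]
Averaging~\eqref{eq:three} with the weights $\lambda_j$, we obtain
\begin{equation}\label{eq:average}
m\le M+h^2N\sigma(1-\sigma)+\mu(h^2\sigma-\psi).
\end{equation}
Condition (a) is equivalent to
\begin{equation}\label{eq:a}
\frac d{d+1}\,h^2<2h-1 .
\end{equation}

\emph{If $h^2\sigma\le\psi$:} then $m\le M+\frac14h^2N=M\bigl(1+\frac d{d+1}h^2\bigr)<2Mh$.

\emph{If $h^2\sigma>\psi$:} replace $\mu$ by $\sigma/4$ in~\eqref{eq:average} and maximise over $\sigma\in\R$. This gives
\[
m\le M+\frac{(h^2N-\psi/4)^2}{dh^2}=M(1+k^2),\qquad k=h-\frac{\psi}{(d+1)h}>0 .
\]
By~\eqref{eq:a}, $\sqrt{2h-1}>h\sqrt{d/(d+1)}>h(2d+1)/(2d+3)$. With (b) it follows that
\[
h-\sqrt{2h-1}=\frac{(1-h)^2}{h+\sqrt{2h-1}}\le\frac{(2d+3)(1-h)^2}{4(d+1)h}<\frac\psi{(d+1)h}.
\]
Thus $k^2<2h-1$, and again $m<2Mh$.
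\end{proof}

To apply the lemma we need the value of $\psi$. Every point of $\Omega$ has real part in $\frac12\Z$. Modulo $\sqrt d\,\Z$, its imaginary part is $0$ or $\pm\frac{d-1}{2\sqrt d}$ if the real part is an integer, and $\frac{\sqrt d}2$ or $\pm\frac1{2\sqrt d}$ if it is not. Hence, for $d>3$,
\begin{equation}\label{eq:psi}
\psi=\min\bigl(|z|^2,|z-b|^2\bigr),\quad b=\frac12+\frac i{2\sqrt d},\qquad\text{if }\ 0\le x\le\frac12,\ \ 0\le y\le\frac{d-1}{4\sqrt d}.
\end{equation}

\section{Reduction to four residual discriminants}\label{sec:reduction}

\subsection{Even discriminants}
\begin{proposition}\label{prop:even}
Theorem~\ref{thm:cover} holds when $d$ is even and $d\ge8$.
\end{proposition}
\begin{proof}
Here $4M=1+D$.

\emph{Case $d=8$.} Take $H=h^{-1}F_z$. Since $y^2\le\frac12$ and $h^2\ge1-M=\frac14$, the number $s$ in~\eqref{eq:first} satisfies $s^2=1+y^2/h^2\le3<D^2$. So $2R(H)\le f(s)/g(x)\le1+D$. Equality requires $x=0$ and $s=1$, that is, $z=0$.

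\emph{Case $d\ge12$.} In Corollary~\ref{cor:minimal} we have $1\le s\le\sqrt{2D}<D$, so $2R(H)\le f(s)\le1+D$. Equality requires $s=a=1$. Then $|\det(v,w)|=1$, so $v,w$ form an orthonormal $\OO$-basis.
\end{proof}

\subsection{Large odd discriminants}
\begin{proposition}\label{prop:odd}
Theorem~\ref{thm:cover} holds when $d$ is odd and $d\ge15$.
\end{proposition}
\begin{proof}
Put $a_0=\frac{d+5}{d+1}\le\frac54$. Since $d\ge15$,
\[
f(a_0)=D+\frac4{d+1}+\frac5{d+5}\le D+\frac12,\qquad f(\sqrt{2D})=3\sqrt{D/2}\le D+\frac12 ;
\]
the second inequality amounts to $D^2-\frac72D+\frac14\ge0$. By convexity and~\eqref{eq:4M},
\begin{equation}\label{eq:range}
f<4M\quad\text{on }[a_0,\sqrt{2D}].
\end{equation}

Let $v,w$ be independent minimal vectors. A nonzero element of $\OO$ that is not a unit has modulus at least $2$. So if $\det(v,w)$ is not a unit, Corollary~\ref{cor:minimal} and~\eqref{eq:range} give $R(H)<2M$.

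Otherwise $v,w$ form a basis. In it $H=h^{-1}(|X+zY|^2+h^2|Y|^2)$, where $h^{-1}=a\le\sqrt{2D}$. The equality $H(w)=H(v)$ gives $|z|^2+h^2=1$, and minimality gives $\phi(z)=|z|^2$. Thus $H=h^{-1}F_z$ with $z\in\VV$, and we may assume $z\ne0$. Since $(1+x)(1-x^2)\ge1$ on $[0,\frac12]$, the first expression in~\eqref{eq:first} is at most $f(1/h)$. By~\eqref{eq:range} we may therefore assume $1/h<a_0$. Then
\begin{equation}\label{eq:near}
\frac{1-h}h<\frac4{d+1},\qquad 1-h<\frac4{d+5},\qquad h>\frac45,\qquad y<\frac35 .
\end{equation}

\emph{Case $x\ge\frac18$.} In~\eqref{eq:first} we have $1\le s<\frac54$, so $2R(H)<(1+D)/1.116$ by~\eqref{eq:g}. For $d=15$ this is less than $4.26<\frac{64}{15}=4M$. For $d\ge19$ it is less than $D+\frac12$, because $0.116D>0.442$.

\emph{Case $x<\frac18$.} We check~\eqref{eq:coupled}. Condition (a) follows from~\eqref{eq:near}, as $4\le\sqrt{d+1}$. Next,
\begin{equation}\label{eq:margin}
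|z|^2-\frac{2d+3}4(1-h)^2=(1-h)\Bigl(2-\frac{2d+7}4(1-h)\Bigr)>\frac{3(1-h)}{d+5}>0 .
\end{equation}
Formula~\eqref{eq:psi} applies, since $\frac35<\frac{d-1}{4\sqrt d}$. It gives $\psi=|z|^2-\max(0,\ell)$, where
\[
\ell=|z|^2-|z-b|^2=x+\frac y{\sqrt d}-\frac14-\frac1{4d}<\frac3{5\sqrt d}-\frac1{4d}-\frac18 .
\]
The right side decreases with $d$ and is negative at $d=19$. So (b) follows from~\eqref{eq:margin} unless $d=15$ and $\ell>0$. In that event $\ell<0.014$, while $y>\sqrt{15}\,(\frac4{15}-\frac18)>\frac12$. Hence $1-h>\frac18$, and the margin in~\eqref{eq:margin} exceeds $\frac3{160}>0.014$. So (b) holds here too, and Lemma~\ref{lem:coupled} gives $R(H)<2M$.
\end{proof}

The discriminants that remain have $d\le11$. By Definition~\ref{def:balanced}, it suffices in each case to prove $R(H)<2M$ for $H=h^{-1}F_z$ with $z\in\VV$, $z\ne0$.

\section{\texorpdfstring{The cases $d=3$ and $d=4$}{The cases d=3 and d=4}}\label{sec:34}

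For these two rings the inequality of Theorem~\ref{thm:main} is due to Mahler and Hlawka. The covering bound has a short proof by coupled rounding.

\begin{proposition}\label{prop:3}
Theorem~\ref{thm:cover} holds when $d=3$.
\end{proposition}
\begin{proof}
Here $\frac23\le h^2<1$ and $\psi=1-h^2$. Conditions (a) and (b) of Lemma~\ref{lem:coupled} read $h>\frac23$ and $h>\frac5{13}$, and both hold.
\end{proof}

\begin{proposition}\label{prop:4}
Theorem~\ref{thm:cover} holds when $d=4$.
\end{proposition}
\begin{proof}
Here $M=\frac12$ and $\frac12\le h^2<1$, and the deep holes form a single class modulo $\OO$. Let $(p,q)$ and $m$ be as in the proof of Lemma~\ref{lem:coupled}, now with $q=q_1+iq_2$ in the unit square. Give the vertices $Y=0,1,i,1+i$ the weights
\[
(1-q_1)(1-q_2),\qquad q_1(1-q_2),\qquad (1-q_1)q_2,\qquad q_1q_2 .
\]
The weighted mean of $|Y-q|^2$ is $V=q_1(1-q_1)+q_2(1-q_2)\le\frac12$. Inequality~\eqref{eq:three} holds at each vertex, with an error $e_Y$. At the two ends of any edge the errors differ by an element of $\pm z+\OO$ or $\pm iz+\OO$, and hence by at least $|z|$.

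Apply the Cauchy--Schwarz inequality on the two horizontal edges. It shows that the weighted mean of $|e_Y|^2$ is at least $q_1(1-q_1)|z|^2$. The vertical edges give $q_2(1-q_2)|z|^2$ in the same way, so the mean is at least $\frac12V|z|^2$. Therefore
\[
m\le\tfrac12+V\bigl(h^2-\tfrac12|z|^2\bigr)\le\tfrac14+\tfrac34h^2=h-\tfrac14(3h-1)(1-h)<h=2Mh. \qedhere
\]
\end{proof}

\section{\texorpdfstring{The cases $d=7$ and $d=11$}{The cases d=7 and d=11}}\label{sec:711}

In this section $(D,M)=(\frac74,\frac47)$ or $(\frac{11}4,\frac9{11})$. Let $H=h^{-1}F_z$ with $z=x+iy\in\VV$, $z\ne0$, and put $\kappa=y\sqrt D$. We divide the range of $(x,\kappa)$ into three parts.

\subsection{\texorpdfstring{The branch $x\ge1/4$}{The branch x at least 1/4}}
In~\eqref{eq:first} we have $s^2\le\frac{15}{16(1-M)}$, which is $\frac{35}{16}$ for $d=7$ and $\frac{165}{32}$ for $d=11$. In both cases $s<D$, so $2R(H)<(1+D)/1.21$ by~\eqref{eq:g}. This is less than $2.28<\frac{16}7=4M$ for $d=7$, and less than $3.1<\frac{36}{11}=4M$ for $d=11$.

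\subsection{\texorpdfstring{The branch $x\le1/4$, $\kappa\le3/4$}{The branch with small x and small kappa}}
We apply Lemma~\ref{lem:coupled}. Put $r(\kappa)=\frac1{16}+\kappa^2/D$, so that $|z|^2\le r(\kappa)\le r(\frac34)$. Table~\ref{tab:low} gives the resulting lower bound $h_1$ for $h$, and a constant $C$ with $C\ge\frac{2d+3}{4(1+h_1)^2}$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\toprule
$d$ & $r(\frac12)$ & $r(\frac34)$ & $h_1$ & $C$ & $Cr(\frac12)^2$ & $Cr(\frac34)^2$ & $\frac1{16}+\frac1d$\\
\midrule
$7$ & $23/112$ & $43/112$ & $0.78$ & $1.35$ & $<0.057$ & $<0.200$ & $>0.205$\\
$11$ & $27/176$ & $47/176$ & $0.85$ & $1.85$ & $<0.044$ & $<0.132$ & $>0.153$\\
\bottomrule
\end{tabular}
\caption{Constants for the branch $x\le\frac14$, $\kappa\le\frac34$.}\label{tab:low}
\end{table}

Condition (a) holds because $\sqrt{d+1}\,(1-h_1)<h_1$. Since $1-h=|z|^2/(1+h)$, condition (b) will follow from $\psi>C|z|^4$. Formula~\eqref{eq:psi} applies, as $\kappa\le\frac34\le\frac{d-1}8$. We have $|z|^2>C|z|^4$, because $Cr(\frac34)<1$. It remains to show that
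\begin{equation}\label{eq:low}
|z-b|^2=\bigl(\tfrac12-x\bigr)^2+\frac{(\kappa-\frac14)^2}D>Cr(\kappa)^2 .
\end{equation}
For $\kappa\le\frac12$ the left side is at least $\frac1{16}>Cr(\frac12)^2$. For $\frac12\le\kappa\le\frac34$ we use
\[
(\kappa-\tfrac14)^2=\tfrac23\kappa^2-\tfrac18+\tfrac13(\kappa-\tfrac34)^2 .
\]
It shows that the left side of~\eqref{eq:low} minus the right side is at least
\[
\frac1{16}+\frac1D\Bigl(\frac23\kappa^2-\frac18\Bigr)-Cr(\kappa)^2 .
\]
This is a concave function of $\kappa^2$. It exceeds $\frac1{16}-Cr(\frac12)^2$ at $\kappa=\frac12$ and equals $\frac1{16}+\frac1d-Cr(\frac34)^2$ at $\kappa=\frac34$. Both numbers are positive by Table~\ref{tab:low}. So~\eqref{eq:low} holds, and $R(H)<2M$.

\subsection{\texorpdfstring{The branch $x\le1/4$, $\kappa\ge3/4$}{The branch with small x and large kappa}}
Here we change the real plane. The substitution $X\mapsto X-\tau Y$ replaces $z$ by $z-\tau$, whose real part is $x-\frac12$. We apply Corollary~\ref{cor:basis} to the new form. Put
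\[
A=(y-\sqrt D)^2+h^2=D+1-2\kappa-x^2,\qquad B=Dh^2=D(1-x^2)-\kappa^2 .
\]
The inequality $|z|\le|z-\tau|$ reads
\begin{equation}\label{eq:voronoi}
x+2\kappa\le D+\tfrac14 ,
\end{equation}
so $\frac34\le A\le D-\frac12$. For such $A$, the expression
\[
\bigl(A+(\tfrac12-x)^2\bigr)\bigl(A+(\tfrac12+x)^2\bigr)=A^2+(\tfrac12+2x^2)A+(\tfrac14-x^2)^2
\]
increases with $x^2$ when $A$ is held fixed, and so is at most $A^2+\frac58A+\frac9{256}$. Dividing the bound of Corollary~\ref{cor:basis} by $h=\sqrt{B/D}$ gives
\begin{equation}\label{eq:second}
\frac{R(H)}{\sqrt D}\le\rho(A)\Bigl(\sqrt{\frac AB}+\sqrt{\frac BA}\,\Bigr),\qquad \rho(A)=\frac14\Bigl(A^{1/2}+\frac58A^{-1/2}+\frac9{256}A^{-3/2}\Bigr).
\end{equation}
The function $\rho$ is convex in $\log A$, and
\[
\rho(\tfrac34)<0.411,\qquad \rho(\tfrac54)<0.426,\qquad \rho(\tfrac94)<0.482 .
\]
Moreover $A-B=(1-\kappa)^2+(D-1)x^2\ge0$.

\emph{$d=7$.} By~\eqref{eq:voronoi}, $\kappa\le1$, so $A-B\le\frac1{16}+\frac3{64}<\frac18$. Also $B\ge D(1-M)=\frac34$. Hence $1\le A/B\le\frac76$, and the right side of~\eqref{eq:second} is less than
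\[
0.426\cdot2.006<0.86<\frac{16}{7\sqrt7}=\frac{2M}{\sqrt D}.
\]

\emph{$d=11$.} Here
\[
3B-2A=(3-2\kappa)\bigl(\tfrac14+\tfrac32\kappa\bigr)-\tfrac{25}4x^2 .
\]
If $\kappa\le1$, the product on the right is at least $\frac{11}8>\frac{25}4x^2$. If $\kappa\ge1$, then by~\eqref{eq:voronoi} it is at least $\frac74x\ge\frac{25}4x^2$. Hence $1\le A/B\le\frac32$, and the right side of~\eqref{eq:second} is less than
\[
0.482\cdot2.042<0.985<\frac{36}{11\sqrt{11}}=\frac{2M}{\sqrt D}.
\]

\begin{proposition}\label{prop:711}
Theorem~\ref{thm:cover} holds when $d=7$ or $d=11$.
\end{proposition}
\begin{proof}
The three branches cover all $z\in\VV\setminus\{0\}$ with $x,y\ge0$, and in each of them $R(H)<2M$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:approx}, sharpness, and quartic fields}\label{sec:end}

Propositions~\ref{prop:even}, \ref{prop:odd}, \ref{prop:3}, \ref{prop:4} and~\ref{prop:711} together prove Theorem~\ref{thm:cover}.

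\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale so that $|\Delta|=1$, and let $w\in\CC^2$ satisfy $\xi(w)=\xi_0$ and $\eta(w)=\eta_0$. By Lemma~\ref{lem:balanced} some $H_t$ is balanced. By Theorem~\ref{thm:cover} there is $u\in\OO^2$ with
\begin{equation}\label{eq:amgm}
2|\xi(u)-\xi_0|\,|\eta(u)-\eta_0|\le H_t(u-w)\le2M .
\end{equation}

Suppose that the product is at least $M$ at every point of $\OO^2$. Then $H_t(u-w)\ge2M$ for all $u$. By Theorem~\ref{thm:cover} we may assume, after a substitution, that $H_t=|X|^2+|Y|^2$, and then $w=(c_1,c_2)$ with $c_1,c_2$ deep holes. The forms $t^{1/2}\xi=\alpha X+\beta Y$ and $t^{-1/2}\eta$ are the rows of a unitary matrix. Let $X,Y\in\OO$ be any nearest points to $c_1,c_2$. Both inequalities in~\eqref{eq:amgm} are then equalities, so $|\alpha(X-c_1)+\beta(Y-c_2)|^2=M$. As $|\alpha|^2+|\beta|^2=1$, this means
\[
\re\bigl(\alpha\bar\beta\,(X-c_1)\overline{(Y-c_2)}\bigr)=0 .
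\]
There are at least three choices of $X$, all on a circle about $c_1$, so the numbers $X-c_1$ span $\CC$ over $\R$. Hence $\alpha\beta=0$, and the unitary matrix is diagonal after possibly interchanging $X$ and $Y$. Conversely, the least value of $|X-c_1|\,|Y-c_2|$ on $\OO^2$ is exactly $M$.
\end{proof}

\subsection{Irreducible forms close to the bound}
The next lemma carries over to $\OO$ a classical type of example from the real theory; compare~\cite{BSD}.

\begin{lemma}\label{lem:example}
Let $n\ge3$ be an integer and $c_n\in(n-2)^{-1}\OO$. Then
\[
|U^2-nUV+V^2|\ge(n-2)\,\phi(c_n)\qquad\text{for all }U,V\in c_n+\OO .
\]
\end{lemma}
\begin{proof}
Define $(U_j)_{j\in\Z}$ by $U_0=U$, $U_1=V$ and $U_{j-1}+U_{j+1}=nU_j$. Every term lies in the discrete set $c_n+\OO$, and
\[
U_j^2-U_{j-1}U_{j+1}=U^2-nUV+V^2\qquad\text{for all }j .
\]
Choose $j$ for which $m=|U_j|$ is least. The numbers $m_\pm=|U_{j\pm1}|$ satisfy $m_\pm\ge m$ and $m_-+m_+\ge nm$. So $m_-m_+\ge m(m_-+m_+-m)\ge(n-1)m^2$. The value of the form therefore has modulus at least $(n-2)m^2\ge(n-2)\phi(c_n)$.
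\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take $\xi=q\theta-p$, $\eta=q$, $\xi_0=\alpha$ and $\eta_0=0$. Since $\theta\notin K$, Lemma~\ref{lem:balanced} gives balanced forms $H_t$ with $t\to\infty$. For each of them, \eqref{eq:amgm} provides $p,q\in\OO$ with
\[
|q|\,|q\theta-p-\alpha|\le M,\qquad 0<|q\theta-p-\alpha|^2\le2M/t .
\]
The second condition forces $|q|\to\infty$. This proves the first assertion.

For the second, choose $c_n\in(n-2)^{-1}\OO$ with $c_n\to c$, so that $\phi(c_n)\to M$. Fix a large $n$. Let $\theta$ be the larger root of $\theta^2-n\theta+1=0$, which is a real irrational, and let $\alpha=(1-\theta)c_n$. With $U=p+c_n$ and $V=q+c_n$,
\[
\theta V-U=q\theta-p-\alpha,\qquad U^2-nUV+V^2=(\theta V-U)(\theta^{-1}V-U).
\]
By Lemma~\ref{lem:example} this product never vanishes, so $\alpha\notin\OO\theta+\OO$. Suppose that $|q|\,|q\theta-p-\alpha|\le\gamma$ has infinitely many solutions with $q\ne0$. Along them $|q|\to\infty$ and $|\theta^{-1}V-U|=\sqrt{n^2-4}\,|q|+O(1)$. The lemma then gives
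\[
\gamma\ge\sqrt{\frac{n-2}{n+2}}\;\phi(c_n).
\]
If $\gamma<M$, this is false once $n$ is large enough.
\end{proof}

\subsection{Quartic fields}
\begin{corollary}\label{cor:quartic}
Let $K$ be the imaginary quadratic field of discriminant $-d$, and let $E$ be a quadratic extension of $K$, of absolute discriminant $d_E$. Suppose that $\OO_E$ is free over $\OO_K$, as it is whenever $K$ has class number one. Then for every $\zeta\in E$ there is $\nu\in\OO_E$ with
\[
|N_{E/\Q}(\zeta-\nu)|\le\frac{M_d^2}{d}\sqrt{|d_E|}.
\]
\end{corollary}
\begin{proof}
In an $\OO_K$-basis of $\OO_E$, the two $K$-embeddings of $E$ into $\CC$ are linear forms $\xi,\eta$. They satisfy $|N_{E/\Q}|=|\xi\eta|^2$ and $|d_E|=d^2|\Delta|^4$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\emph{What is settled.} For two forms, the constant and the extremal products are now known over every imaginary quadratic order. Lemma~\ref{lem:example} shows that the extremal value is never isolated: it is a limit of the values attached to products that are irreducible over $K$.

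\emph{Modules that are not free.} Freeness enters through Proposition~\ref{prop:plane}, where it makes the alternating form unimodular. We have not determined the best constant for a rank-two module with non-trivial Steinitz class. This is why Corollary~\ref{cor:quartic} carries a hypothesis on $\OO_E$.

\emph{More forms.} For $n$ complex forms, split products show that the constant is at least $M_d^{n/2}$, and one may ask whether this is its value. Our argument does not decide this for $n\ge3$, because the determinant pairs a module with itself only in rank two.

\end{document}
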